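# Predicting the ⁴⁰K p-wave resonance from one singlet spin state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an analytic theory of the ⁴⁰K p-wave Feshbach resonance near 198.5 G that predicts the parameters which earlier analytic models took from coupled-channels calculations. The five spin channels involved contain only one electronic singlet, so quantum-defect theory reduces them to one scalar equation. From atomic constants, the dispersion coefficients, the triplet scattering length and the resonance position, we obtain the background scattering volume, width and effective range within 1.5% of published coupled-channels values. The observed bending of the dimer energy follows with no further input. We find that 28% of the threshold dimer lies in a spin channel that is closed by only 2.35 MHz. This lowers the causality limit on the effective range from $76\,a_0$ to $53\,a_0$ and accounts quantitatively for the unphysical magnetic moment found in two-channel fits. We also carry the dipole-dipole interaction beyond the plane-wave Born approximation. To first order it shifts the inverse scattering volume by $-9a_{\rm dip}/(8r_{\rm vdW}^4)$, whatever the short-range phase.

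## I. Introduction

The $|bb\rangle$ resonance of ⁴⁰K is one of the main sources of tunable p-wave interactions in Fermi gases [1–4]. Experiments are usually interpreted through the effective-range approximation (ERA),

$$
\cot\delta\simeq-\frac1{Vk^3}-\frac1{Rk},\qquad V(B)=V_{\rm bg}\Big(1-\frac{\Delta}{\delta B}\Big). \tag{1}
$$

Here $\delta$ is the phase shift, $V$ the scattering volume, $R$ the effective range and $\delta B=B-B_0$ the detuning. We write $R_0$ for $R$ on resonance.

Ahmed-Braun *et al.* [5] determined these parameters by dimer spectroscopy and coupled-channels (CC) calculations. They described the results with an $S$-matrix $S_{\rm P}S_{\rm FB}S_{\rm dip}$, whose factors represent an open-channel shape resonance, the Feshbach state and the dipole-dipole interaction (DDI). A complex pole and two field-dependent functions were fitted to CC phase shifts.

Ahmed-Braun, Julienne and Kokkelmans [6] later found that this fit implies an unphysical differential magnetic moment of about 0.5 MHz/G. They traced the problem to the nearby $|ac\rangle$ channel and added it to the model. Their three-channel $S$-matrix has two complex poles and two coupling strengths as parameters, and takes the magnetic moment from CC data. In both works the DDI enters as a Born phase $-a_{\rm dip}k$, which does not say how $V_{\rm bg}$, $\Delta$ and $B_0$ depend on the orbital projection $M_L$.

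Multichannel quantum-defect theory with a frame transformation needs fewer inputs [7–9]. It is normally solved as a numerical matrix problem, and the three-parameter version of Ref. [9] omits the DDI. We use that framework and Gao's solutions of the van der Waals potential [10–12] to obtain three results:

1. A scalar closed form for the five-channel $S$-matrix, Eq. (17), which predicts $V_{\rm bg}$, $\Delta$, $R_0$ and the dimer energy.
2. A bound on $R_0$, Eq. (22), which for this resonance is 30% below the van der Waals causality bound [13,14].
3. A universal dipolar shift of $1/V$, Eq. (27).

Section II sets out the spin and radial structure, and Sec. III derives these results. Section IV compares them with Ref. [5] and assesses the approximations. All CC and experimental values are quoted from the literature; our own numbers are evaluations of the formulas below.

## II. Structure of the five-channel problem

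Lengths are in units of $r_{\rm vdW}=\frac12(mC_6/\hbar^2)^{1/4}=65.022\,a_0$, where $m$ is the atomic mass. Energies are in units of $\hbar^2/(mr_{\rm vdW}^2)=h\times21.362$ MHz. The energy $\varepsilon=k^2=-\kappa^2$ is measured from the $|bb\rangle$ threshold.

### A. Spin channels

Without the DDI, the total spin projection $M_F=-7$ is conserved. The radial equation is

$$
\Big[-\frac{d^2}{dr^2}+\frac2{r^2}+U_T+(U_S-U_T)P_S+\sum_i\varepsilon_i|i\rangle\langle i|\Big]u=\varepsilon u, \tag{2}
$$

where $U_{S,T}(r)$ are the singlet and triplet potentials, $P_S$ is the singlet projector, and $\varepsilon_i$ are the channel thresholds.

The atomic states follow from the Breit-Rabi formula. With hyperfine splitting $W/h=1285.79$ MHz and $x=(g_J-g_I)\mu_BB/W=2.17937\times10^{-3}B/{\rm G}$ [15], define

$$
\Lambda=\sqrt{1+2px+x^2},\qquad \cos2\theta=\frac{x+p}{\Lambda},\qquad p=-\frac{2m_f}{9}. \tag{3}
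$$

The states $a,b,c$ have $p=1,\frac79,\frac59$. In the basis $|m_s,m_I\rangle$ we have $|a\rangle=|{\downarrow},-4\rangle$ and

$$
\begin{aligned}
|b\rangle&=\cos\theta_b|{\downarrow},-3\rangle+\sin\theta_b|{\uparrow},-4\rangle, &
|r\rangle&=\cos\theta_b|{\uparrow},-4\rangle-\sin\theta_b|{\downarrow},-3\rangle,\\
|c\rangle&=\cos\theta_c|{\downarrow},-2\rangle+\sin\theta_c|{\uparrow},-3\rangle, &
|q\rangle&=\cos\theta_c|{\uparrow},-3\rangle-\sin\theta_c|{\downarrow},-2\rangle.
\end{aligned} \tag{4}
$$

A p-wave pair has a symmetric spin state, so the channels are $bb$, $ac$, $aq$, $br$ and $rr$. An electronic singlet must be combined with an antisymmetric nuclear state, and for $M_F=-7$ there is exactly one:

$$
|s\rangle=\tfrac12\big(|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle\big)\big(|{-4},{-3}\rangle-|{-3},{-4}\rangle\big). \tag{5}
$$

Hence $P_S=|s\rangle\langle s|$ has rank one. The overlaps $\sigma_i=\langle i|s\rangle$ are

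$$
\sigma_{bb}=-\sigma_{rr}=\frac{\sin2\theta_b}{2},\quad
\sigma_{br}=\frac{\cos2\theta_b}{\sqrt2},\quad
\sigma_{ac}=-\frac{\sin\theta_c}{\sqrt2},\quad
\sigma_{aq}=-\frac{\cos\theta_c}{\sqrt2}, \tag{6}
$$

and the weights $w_i=\sigma_i^2$ sum to one. The thresholds are

$$
\varepsilon_{ac}=\tfrac W2(2\Lambda_b-\Lambda_a-\Lambda_c),\quad
\varepsilon_{aq}=\varepsilon_{ac}+W\Lambda_c,\quad
\varepsilon_{br}=\tfrac12\varepsilon_{rr}=W\Lambda_b. \tag{7}
$$

We call $aq$, $br$ and $rr$ the deep channels.

Rank-one couplings are familiar as a single-resonance approximation [16]. Here the rank is fixed by symmetry. The same counting applies to $|M_F|=6$ in ⁴⁰K and to $M_F=0,\pm1$ in ⁶Li.

### B. van der Waals character of the channel functions

Beyond an exchange radius $r_x\approx0.25$, both potentials approach $-16/r^6$. At small $r$, every solution for this tail has the form

$$
u\propto r^{3/2}\cos(y+\varphi),\qquad y=\frac2{r^2}-\frac{5\pi}8. \tag{8}
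$$

The inner potentials select two phases, $\varphi_T$ and $\varphi_S$. The zero-energy solutions are $\sqrt r\,J_{\pm1/4}(2/r^2)$ for s-waves and $\sqrt r\,J_{\pm3/4}(2/r^2)$ for p-waves. Taking the phase to be the same in both gives the known relations [11,17]

$$
\tan\varphi_{S,T}=1-\frac{2\bar a}{a_{S,T}},\qquad V_T=-\bar V(1+\cot\varphi_T). \tag{9}
$$

Here $a_{S,T}$ are the scattering lengths, $V_T$ is the triplet scattering volume, $\bar a=62.160\,a_0$, and $\bar V=4\pi/[9\Gamma(\frac34)^2]=0.92982$.

Let $\chi_e\simeq r^{3/2}\cos[y+\vartheta(e)]$ be the p-wave solution at channel energy $e$ that decays at large $r$. For $e>0$ it is continued to the outgoing wave by $\sqrt{-e}\to-i\sqrt e$. With $f=r^{3/2}\cos(y+\varphi_T)$ and $g=r^{3/2}\sin(y+\varphi_T)$, define

$$
\psi_e=\frac{\chi_e}{\sin\eta}\simeq M(e)f+g,\qquad M(e)=\cot\eta,\qquad\eta=\varphi_T-\vartheta(e). \tag{10}
$$

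The Wronskian of $f$ and $g$ is $-4$. Integrating the derivative of the Wronskian of $\psi_e$ and $\psi_{e'}$ gives $(e-e')\int\psi_e\psi_{e'}dr=4[M(e)-M(e')]$. For $e\le0$, therefore,

$$
\int_0^\infty\psi_e^2\,dr=4M'(e)=\frac{4\vartheta'(e)}{\sin^2\eta}. \tag{11}
$$

We need $\vartheta$ only near threshold and far below it. Appendix A gives

$$
\vartheta=\tfrac45e+\bar V(-e)^{3/2}-\tfrac{8\pi}{35}e^2+O(e^3), \tag{12}
$$

together with the next terms, which we keep for $ac$. For the deep channels, Appendix B gives

$$
\vartheta\simeq\frac{3\pi}8-1.29356\,z_t-\frac{0.45279}{z_t}+0.08764\,c_8z_t^2, \tag{13}
$$

where $z_t=(|e|/2)^{1/3}$ and $c_8=C_8/(C_6r_{\rm vdW}^2)$. The $C_8$ term is kept in these channels because it is enhanced by $z_t^2\gtrsim11$.

## III. Model of the resonance

### A. Reduction to one equation

Just outside $r_x$, write $u_i\simeq\alpha_if+\beta_ig$. Every triplet component must be proportional to $f$, so the vector $\beta_i$ is orthogonal to all four triplet states. It is therefore parallel to $\sigma_i$. The singlet component must have phase $\varphi_S$. The boundary conditions are thus

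$$
\beta_i=\sigma_i\beta,\qquad\sum_i\sigma_i\alpha_i=K\beta,\qquad K=\cot(\varphi_T-\varphi_S). \tag{14}
$$

To see what this neglects, let $f_T$ be the true regular triplet solution at zero energy and $u_s=\langle s|u\rangle$. Equation (2) gives exactly

$$
\big[f_Tu_i'-f_T'u_i\big]_{r_x}=\sigma_i\!\int_0^{r_x}\!f_T(U_S-U_T)u_s\,dr+(\varepsilon_i-\varepsilon)\!\int_0^{r_x}\!f_Tu_i\,dr. \tag{15}
$$

The first term is proportional to $\sigma_i$ for any singlet potential. Since $\int_0^{r_x}f^2dr\approx r_x^4/8$, the second is a phase error of order $|\varepsilon_i-\varepsilon|r_x^4/32$. This is about $10^{-5}$ for $ac$ and $10^{-2}$ for the deep channels. The singlet condition has an error of the latter size, whose constant part we absorb in $K$.

In a bound state every component decays, so $u_i=\sigma_i\psi_{\varepsilon-\varepsilon_i}$ up to normalization. Equation (14) then requires $D=0$, where

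$$
\boxed{D(\varepsilon,B)=K-\sum_iw_i(B)\,M\big(\varepsilon-\varepsilon_i(B)\big).} \tag{16}
$$

For scattering from an open channel $i$, write $M_j=M(\varepsilon-\varepsilon_j)$ and $\psi_j=\psi_{\varepsilon-\varepsilon_j}$. The triplet scattering solution in channel $i$ is $(\psi_i-\psi_i^*)/(2\mathrm i\,{\rm Im}M_i)\simeq f$. Add to it $\beta\sigma_j\psi_j$ in each channel $j$. Equation (14) gives $\beta=\sigma_i/D$. The flux carried by $\psi_j$ is proportional to ${\rm Im}M_j$, so

$$
S_{ij}=e^{\mathrm i(\delta_{T,i}+\delta_{T,j})}\left[\delta_{ij}+\frac{2\mathrm i\,\sigma_i\sigma_j\sqrt{{\rm Im}M_i\,{\rm Im}M_j}}{D}\right]. \tag{17}
$$

Here $\delta_{T,j}$ is the triplet phase shift at energy $\varepsilon-\varepsilon_j$, known analytically [10,11]. Below the $ac$ threshold,

$$
S_{bb,bb}=e^{2\mathrm i\delta_T}\,D^*/D. \tag{18}
$$

This is the product $S_{\rm P}S_{\rm FB}$ of Ref. [5], with both factors now determined. The two shape resonances of Ref. [6] are the same pole of $M$, measured from two thresholds. Their couplings have the fixed ratio $w_{ac}/w_{bb}=1.106$. The direct $bb$–$ac$ coupling, omitted in Ref. [6], is included.

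Above the $ac$ threshold, let $\gamma_j=w_j{\rm Im}M_j$. Where ${\rm Re}D=0$, the loss probability is $4\gamma_{bb}\gamma_{ac}/(\gamma_{bb}+\gamma_{ac})^2$. Well above both shape resonances the two values of ${\rm Im}M$ approach each other, and this probability tends to 0.997. This explains the ridge of nearly unitary loss seen in Ref. [5].

### B. Dimer composition and a bound on the effective range

By Eq. (11), the channel populations of the dimer are

$$
Z_i=\frac{n_i}N,\qquad n_i=\frac{w_i\vartheta_i'}{\sin^2\eta_i},\qquad N=\sum_in_i=-\frac{\partial D}{\partial\varepsilon}. \tag{19}
$$

At $B_0$, normalize the threshold state so that $u_{bb}\to1/r$. For $1\ll r\ll1/k$, the corresponding scattering state is $1/r+k^2r/2+k^3\cot\delta\;r^2/3$. Their Wronskian is $k^3\cot\delta+k^2/r$. By Eq. (2) it also equals $-k^2\sum_i\int_0^ru_i^2dr$ to leading order in $k$. This gives the standard relation (see, e.g., Refs. [13,18])

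$$
\frac1{R_0}=\sum_i\int_0^\infty u_i^2\,dr,\qquad\text{or}\qquad R_0=Z_{bb}R_{\max}. \tag{20}
$$

The second form uses $u_{bb}=\Gamma(\frac74)\sqrt rJ_{3/4}(2/r^2)$, whose squared norm is $1/R_{\max}$ with $R_{\max}=5\bar V/4=75.6\,a_0$.

The usual causality bound is $Z_{bb}\le1$. However, the condition $\beta_i=\sigma_i\beta$ ties the $ac$ amplitude to the $bb$ amplitude. With $\vartheta(0)=0$ and $\vartheta'(0)=4/5$,

$$
\rho\equiv\frac{Z_{ac}}{Z_{bb}}=\frac54\,\frac{w_{ac}}{w_{bb}}\,\frac{\vartheta'(-\varepsilon_{ac})\sin^2\varphi_T}{\sin^2[\varphi_T-\vartheta(-\varepsilon_{ac})]}. \tag{21}
$$

Since $Z_{bb}+Z_{ac}\le1$,

$$
\boxed{R_0\le\frac{R_{\max}}{1+\rho}.} \tag{22}
$$

Like $R_{\max}$ itself, this bound assumes a van der Waals tail and a small $r_x$. It uses Eq. (14) only for $bb$ and $ac$, where the error is of order $10^{-5}$. At a given $B_0$, it is independent of the singlet potential and of how the deep channels are treated. A related effect of a nearly degenerate $ac$ continuum on s-wave bosonic dimers was studied in Ref. [19].

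### C. Dipole-dipole interaction

To first order, only the part of the DDI that conserves $L$ and $M_L$ contributes:

$$
U_{\rm dd}=-\frac{2a_d\langle P_2\rangle\,T}{r^3},\qquad T=2(3s_{1z}s_{2z}-\mathbf s_1\!\cdot\mathbf s_2). \tag{23}
$$

Here $a_d=m\mu_0(g_J\mu_B/2)^2/(4\pi\hbar^2)=0.972\,a_0$. The angular average $\langle P_2\rangle$ is $2/5$ for $M_L=0$ and $-1/5$ for $|M_L|=1$. Since $\langle bb|T|bb\rangle=\cos^22\theta_b$, the entrance-channel term is $4a_{\rm dip}/r^3$, with $a_{\rm dip}=-0.153\,a_0$ and $+0.0766\,a_0$ respectively, as in Ref. [5].

The distorted-wave phase shift from this term is

$$
\delta^{(1)}=-\frac{4a_{\rm dip}}k\int_0^\infty\frac{u_k^2}{r^3}\,dr, \tag{24}
$$

where $u_k$ has unit asymptotic amplitude.

The threshold integral turns out to be elementary. Any solution of $u''=(2/r^2-16/r^6)u$ satisfies $(r^2u'-2ru)'=-16u/r^4$. It follows that

$$
\frac{32\,u^2}{r^3}=\frac d{dr}\left[(r^2u'-2ru)^2+\frac{16u^2}{r^2}\right]. \tag{25}
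$$

By Eq. (8), the bracket vanishes linearly as $r\to0$ for every phase $\varphi$. At large $r$, take $u=r^2-3V/r+O(r^{-2})$. The bracket is then $81V^2+16r^2+O(1/r)$, so

$$
\int_0^{r_m}\frac{u^2}{r^3}\,dr=\frac{r_m^2}2+\frac{81}{32}V^2+O(1/r_m). \tag{26}
$$

Now split Eq. (24) at $r_m$, and let $k\to0$ with $r_m\to\infty$ and $k^2r_m^4\to0$. Inside, $u_k=(k^2/3)u\,[1+O(k^2r_m^2)]$. Outside, $u_k$ may be replaced by the free Riccati-Bessel function, which contributes $k^2/4-k^4r_m^2/18+o(k^4)$. The terms in $r_m^2$ cancel, leaving

$$
\delta^{(1)}=-a_{\rm dip}k-\tfrac98a_{\rm dip}V^2k^3+o(k^3).
$$

The first term is the Born phase of Refs. [5,6]. The second changes the scattering volume. Restoring units,

$$
\boxed{\frac1{V^{(M_L)}}=\frac1V-\frac98\,\frac{a_{\rm dip}^{(M_L)}}{r_{\rm vdW}^4}.} \tag{27}
$$

The result also holds at the pole of $V$. For the threshold state $u\to1/r$, Eq. (25) gives $\int u^2r^{-3}dr=9/32$. By Eq. (20) the level moves by $\frac98a_{\rm dip}R_0$, and $\varepsilon=-R_0/V$ then reproduces Eq. (27).

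Equation (27) is exact to first order in $a_{\rm dip}$ as $r_x\to0$. For ⁴⁰K, the nonuniversal region $r<r_x$ holds about a tenth of the threshold integral.

Scattering volumes in the presence of a $1/r^3$ tail were defined and studied in Ref. [20]. First-order dipolar splittings appear in Refs. [2,21,22]. We have not found the phase-independent law (27) in earlier work.

## IV. Field dependence and comparison with published results

We use $a_T=169.5\,a_0$ [5,23], which gives $\varphi_T=0.2605$, and $C_8=4.20\times10^5$ a.u. [24], which gives $c_8=0.0253$. The constant $K$ is fixed by $D(0,B_0)=0$ at $B_0=198.46$ G, the degeneracy-weighted center of the measured doublet [5]. This is the only calibration. Table I lists the resulting channel quantities.

**Table I. The threshold dimer.** The phases $\eta_i$ are given modulo $\pi$, and $N=0.9915$.

| | $bb$ | $ac$ | $aq$ | $br$ | $rr$ |
|---|---|---|---|---|---|
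| Threshold (MHz) | 0 | 2.350 | 1662.8 | 1753.5 | 3507.1 |
| Threshold slope (MHz/G) | 0 | 0.0137 | 2.158 | 2.487 | 4.974 |
| $w_i$ | 0.05310 | 0.05872 | 0.44128 | 0.39380 | 0.05310 |
| $dw_i/dB$ ($10^{-4}$/G) | −1.506 | −1.749 | 1.749 | 3.012 | −1.506 |
| $\eta_i$ | 0.2605 | 0.3223 | 0.4326 | 0.5077 | 1.6249 |
| $M_i$ | 3.752 | 2.994 | 2.165 | 1.797 | −0.054 |
| $\vartheta_i'$ | 0.800 | 0.472 | 0.01798 | 0.01737 | 0.01103 |
| $n_i$ | 0.6404 | 0.2764 | 0.0451 | 0.0289 | 0.0006 |
| $Z_i$ | 0.646 | 0.279 | 0.046 | 0.029 | 0.001 |

The calibration can itself be checked. The table gives $K=\sum_iw_iM_i=2.036$, which corresponds through Eq. (9) to $a_S=103.7\,a_0$. The spectroscopic value is $104.4\,a_0$ [23]. Using that value instead would place the resonance about 5 G too low.

### A. Scattering volume and doublet structure

Equation (12) gives $w_{bb}{\rm Im}M_{bb}\to\gamma_0k^3$, with $\gamma_0=w_{bb}\bar V/\sin^2\varphi_T$. The threshold limit of Eq. (18) is then

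$$
V(B)=V_T-\frac{\gamma_0(B)}{D(0,B)}. \tag{28}
$$

Expanding $D(0,B)=D_1\delta B+\frac12D_2\delta B^2+\dots$ recovers Eq. (1), with

$$
V_{\rm bg}\Delta=\frac{\gamma_0}{D_1},\qquad
V_{\rm bg}=V_T-\frac{\gamma_0}{D_1}\left(\frac{d\ln w_{bb}}{dB}-\frac{D_2}{2D_1}\right). \tag{29}
$$

From Eq. (16),

$$
D_1=\sum_i\Big(n_i\frac{d\varepsilon_i}{dB}-M_i\frac{dw_i}{dB}\Big)=8.404\times10^{-3}\ {\rm G}^{-1}, \tag{30}
$$

and a second differentiation gives $D_2=-5.7\times10^{-5}\,{\rm G}^{-2}$. Hence $V_{\rm bg}=-4.80\,\bar V$ and $\Delta=-19.84$ G.

A constant shift of $1/V$ preserves the form of Eq. (1) and leaves its zero crossing in place. Equation (27) therefore gives

$$
\frac{V_{\rm bg}^{(M_L)}}{V_{\rm bg}}=\frac{\Delta^{(M_L)}}{\Delta}\simeq1+\frac{9\,a_{\rm dip}^{(M_L)}V_{\rm bg}}{8\,r_{\rm vdW}^4}. \tag{31}
$$

Table II compares these predictions with the CC values. The two widths are predicted to differ by 0.35 G, and the CC widths differ by 0.35 G. The ratio of $V_{\rm bg}\Delta$ between the components is predicted to be 1.036, and the CC ratio is 1.037.

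**Table II. Resonance parameters.** The CC average weights $M_L=0$ and $|M_L|=1$ as 1:2, which removes the first-order DDI. The dimer slope at threshold is $\mu_d=\hbar^2R_0/(mV_{\rm bg}\Delta)$.

| | $V_{\rm bg}$ ($a_0^3$) | $\Delta$ (G) | $R_0$ ($a_0$) | $\mu_d/h$ (kHz/G) |
|---|---|---|---|---|
| This work, no DDI | $-(107.1)^3$ | −19.84 | 48.8 | 181 |
| CC average [5] | $-(107.6)^3$ | −19.66 | 49.1 | 181 |
| This work, $M_L=0$ | $-(107.5)^3$ | −20.07 | | |
| CC, $M_L=0$ [5] | $-(108.0)^3$ | −19.89 | 49.4 | 178 |
| This work, $M_L=\pm1$ | $-(106.9)^3$ | −19.72 | | |
| CC, $M_L=\pm1$ [5] | $-(107.35)^3$ | −19.54 | 48.9 | 183 |

The entrance-channel DDI also separates the two poles by

$$
B_0^{(0)}-B_0^{(\pm1)}=\frac98\,\frac{V_{\rm bg}\Delta}{r_{\rm vdW}^4}\Big(a_{\rm dip}^{(\pm1)}-a_{\rm dip}^{(0)}\Big)=0.35\ {\rm G}. \tag{32}
$$

The measured splitting is 0.503 G [5]. Although it is usually attributed to the closed-channel state [2,5], about 70% of it arises in the open channel.

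The DDI within the closed channels changes $V$ in proportion to $\beta^2\propto(V-V_T)^2$. This mainly displaces the resonance without changing its shape, so it has little effect on Eq. (31). A leading-order estimate of all the terms in Appendix C gives a total splitting of 0.54 G.

### B. Effective range and magnetic moment

Table I gives $\rho=0.432$, so Eq. (22) becomes

$$
R_0\le52.8\,a_0 .
$$

Including the deep channels gives $R_0=0.646\,R_{\max}=48.8\,a_0$. The resonance reaches 92% of the largest effective range that its spin structure allows.

The width parameter $\zeta=-R_0/(R_{\max}-R_0)$ of Refs. [5,12] equals $-Z_{bb}/(1-Z_{bb})=-1.82$. The CC values are $-1.90$ and $-1.85$. Of the closed-channel weight that enters $\zeta$, 79% lies in $ac$, whose magnetic moment is almost that of $bb$.

The dimer slope at threshold is $\mu_d=D_1/N$, or 0.181 MHz/G. A two-channel model assigns all closed-channel weight to one ramping state, and must therefore infer

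$$
\frac{\delta\mu}h=\frac{\mu_d/h}{1-Z_{bb}}=0.51\ {\rm MHz/G}.
$$

This is the anomalous value reported in Ref. [6].

### C. Bending of the dimer energy

Inserting Eq. (12) into $D=0$ and expanding to first order in $\delta B$ gives, for the binding energy $E_b=\kappa^2$,

$$
\mu_d(B_0-B)=E_b\left[1-R_0\kappa-\lambda_2\kappa^2+\lambda_3\kappa^3+O(\kappa^4)\right]. \tag{33}
$$

In van der Waals units $R_0=0.751$ and $\lambda_3=\frac85R_0\cot\varphi_T=4.5$, while

$$
\lambda_2=\frac1N\left[\frac{w_{bb}}{\sin^2\varphi_T}\Big(\frac{16}{25}\cot\varphi_T-\frac{8\pi}{35}\Big)+\frac12\sum_{i\ne bb}w_iM''(-\varepsilon_i)\right]=2.06. \tag{34}
$$

The omitted field dependence is about 0.1% per gauss. Above threshold the odd powers of $\kappa$ become imaginary. The resonance energy $E_0=k^2$ then obeys $\mu_d\,\delta B\simeq E_0(1+\lambda_2k^2)$, and its width is $\Gamma_0\simeq2R_0k^3$.

**Table III. Dimer energies in kHz.** Each detuning is taken from the $B_0$ of the relevant component. The 10 mG field uncertainty adds about 2 kHz to the measured values.

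| $B$ (G) | $M_L$ | Quantity | This work | Ref. [5] |
|---|---|---|---|---|
| 197.00 | ±1 | $E_b/h$ | 261 | 262.7(8), measured |
| 197.80 | ±1 | $E_b/h$ | 94.7 | 92.9(1.5), measured |
| 199.30 | ±1 | $E_0/h$ | 179 | 182(5) and 210(4), measured |
| 199.3 | 0 | $E_0/h$ | 89 | 87.6, CC |
| 199.3 | 0 | $\Gamma_0/h$ | 8.7 | 8.5, CC |

The two measurements at 199.30 G come from different protocols and disagree with each other. Our value agrees with the spin-flip result, 182(5) kHz.

At 197.00 G a linear law would give 234 kHz. The term $R_0\kappa$, which is already present in the ERA, reduces the bracket in Eq. (33) by 8.3%. The terms $\lambda_2$ and $\lambda_3$, which the shape resonance enhances, reduce it by a further 1.9%. Most of the bending at this field is thus a threshold effect, whereas above threshold the leading curvature comes from $\lambda_2$.

### D. Accuracy

The model makes three main approximations.

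1. **Equal s- and p-wave triplet phases.** They can differ by an amount of order $r_x^2/8\approx0.008$. A change of 0.005 in $\varphi_T$ alters $V_{\rm bg}$ and $V_{\rm bg}\Delta$ by about 1.7%, $R_0$ by 0.3%, and the bound (22) by 0.2%.
2. **Energy-independent boundary conditions.** A common error of 0.01 in the deep-channel phases, as estimated from Eq. (15), alters $V_{\rm bg}\Delta$ by 3.6% and $R_0$ by 0.3%.
3. **Neglect of $C_8$ near threshold.** This term is 2.5% of the potential at $r=r_{\rm vdW}$.

We therefore expect errors of 1–2% in $R_0$ and a few percent in the other parameters. The closer agreement of some entries in Table II is partly fortuitous, and CC calculations remain the more accurate source of numerical values. Dipolar relaxation is of second order in the DDI and is not described.

## V. Conclusion

The ⁴⁰K p-wave resonance involves one singlet spin state, so its five channels combine into a weighted sum of a single triplet function. Once the resonance position is given, this sum predicts the scattering volume, effective range, magnetic moment and dimer energy. It also shows that the $ac$ admixture identified in Ref. [6] is fixed by the atomic spin states and the triplet phase, which limits the effective range to $53\,a_0$.

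Two predictions invite further tests. The 28% $ac$ population could be probed by radio-frequency spectroscopy of the dimer on a transition out of $|c\rangle$. Equation (27) does not depend on the spin structure, and should apply to the entrance channel of any p-wave resonance with a van der Waals tail and a weak DDI.

## Appendix A: Phase function near threshold

We follow the method of Refs. [10,11]. With $u=\sqrt r\,Y$, $z=2/r^2$ and $\lambda=3/4$, the radial equation becomes

$$
\Big[\Big(z\frac d{dz}\Big)^2+z^2-\lambda^2+\frac e{2z}\Big]Y=0. \tag{A1}
$$

Using $2\mu J_\mu/z=J_{\mu-1}+J_{\mu+1}$, one finds the solutions $Y_+=\sum_jb_jJ_{\nu+j}(z)$ and $Y_-=\sum_j(-1)^jb_jJ_{-\nu-j}(z)$, where $b_0=1$ and

$$
\big[(\nu+j)^2-\lambda^2\big]b_j+t\Big[\frac{b_{j-1}}{\nu+j-1}+\frac{b_{j+1}}{\nu+j+1}\Big]=0,\qquad t=\frac e4. \tag{A2}
$$

Iteration gives $\nu=\frac34+\frac{16}{35}e^2+O(e^4)$ and, through third order,

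$$
\begin{aligned}
b_1&=-\tfrac8{15}t+10.656\,t^3, & b_2&=\tfrac{32}{735}t^2, & b_3&=-0.0012\,t^3,\\
b_{-1}&=\tfrac83t-62.578\,t^3, & b_{-2}&=\tfrac{32}3t^2, & b_{-3}&=\tfrac{256}{135}t^3.
\end{aligned}
$$

At large $z$, $Y_\pm\propto z^{-1/2}\cos(z\mp\pi\nu/2-\pi/4+\tau)$ with equal amplitudes, where

$$
\tau=-\arg\sum_j\mathrm i^jb_j=\tfrac45e-0.8091\,e^3+O(e^5). \tag{A3}
$$

For $e=-\kappa^2$, the growth at large $r$ comes from Bessel functions of large negative order. By Eq. (A2), those terms of $Y_\pm$ approach

$$
\frac{G(\mp\nu)\,(\kappa r/2)^{2(j\mp\nu)}}{\Gamma(j+1\mp\nu+\lambda)\,\Gamma(j+1\mp\nu-\lambda)},\qquad j\to\infty,
$$

with

$$
G(\nu)=|t|^{-\nu}\,\frac{\Gamma(1+\nu+\lambda)\Gamma(1+\nu-\lambda)}{\Gamma(1-\nu)}\,P(\nu). \tag{A4}
$$

The factor $P$ collects the continued-fraction corrections to $b_j/b_{j-1}$. Writing $d(\mu)=\mu(\mu^2-\lambda^2)$,

$$
\ln P(\nu)=t^2\sum_{j\ge1}\frac1{d(\nu+j)\,d(\nu+j+1)}+O(t^4).
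$$

The sum is 0.0132 at $\nu=\frac34$ and $-6.3174$ at $\nu=-\frac34$.

Apart from $G(\mp\nu)$, the two series have the same exponential growth. The decaying solution is therefore $Y_++\xi Y_-$, with $\xi=-G(-\nu)/G(\nu)$. The gamma functions in this ratio have logarithmic derivative 4.3948 with respect to $\nu$, so

$$
\xi=\sqrt2\,\bar V\kappa^3\Big[1+e^2\big(\tfrac{32}{35}\ln\kappa^2+0.3459\big)+O(e^4\ln^2\kappa)\Big]. \tag{A5}
$$

The short-range phase of this solution is

$$
\vartheta=\tau-\frac\pi2\Big(\nu-\frac34\Big)+\arctan\frac{\xi\sin\pi\nu}{1+\xi\cos\pi\nu}. \tag{A6}
$$

Its leading terms give Eq. (12). At $e=-\varepsilon_{ac}=-0.1100$ it gives $\vartheta=-0.0618$, $\vartheta'=0.472$ and $\vartheta''=1.0$.

## Appendix B: Phase function in the deep channels

This is a LeRoy-Bernstein expansion [25] with corrections of the kind treated in Refs. [26,27]. In the variable $\ln z$, Eq. (A1) reads $Y''+(Q-\lambda^2)Y=0$, with $Q=z^2-z_t^3/z$. The $C_8$ potential adds $c_8z^3/2$ to $Q$.

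To second order in the WKB expansion and first order in $c_8$, the decaying solution has the phase

$$
-\frac\pi4+\int_{z_t}^z\Big[Q^{1/2}-\frac{\lambda^2}{2Q^{1/2}}-\frac{Q''}{48\,Q^{3/2}}+\frac{c_8z^3}{4Q^{1/2}}\Big]\frac{dz}z,
$$

with the finite part taken at the turning point. Substituting $(z_t/z)^3$ as the variable turns each integral into a beta function. An energy-independent term $c_8z^2/8$ is absorbed in the definition of $y$. With $\mathcal B=\mathrm B(\frac13,\frac12)=4.20655$,

$$
\vartheta=\frac{3\pi}8-\frac{\sqrt\pi\,\Gamma(\frac23)}{2\Gamma(\frac76)}z_t-\frac{\mathcal B}{3z_t}\Big(\frac{\lambda^2}2+\frac1{24}\Big)+\frac{c_8\mathcal B}{48}z_t^2+\dots \tag{B1}
$$

For $\lambda=3/4$ this is Eq. (13). The next WKB term is of order $z_t^{-3}$.

## Appendix C: Estimate of the full doublet splitting

Unlike Eq. (27), the result of this appendix is a leading-order estimate. First-order perturbation theory for the threshold state $u_i=\sigma_i\psi_i$, whose squared norm is $4N$, gives

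$$
B_0^{(0)}-B_0^{(\pm1)}=\frac{3a_d\,\mathcal J}{10D_1}=0.534\,\mathcal J\ {\rm G},\qquad \mathcal J=\int\frac{\langle u|T|u\rangle}{r^3}dr. \tag{C1}
$$

The spin operator is $T=1-|s\rangle\langle s|-3|t_0\rangle\langle t_0|$, where $|t_0\rangle$ is Eq. (5) with both minus signs between the kets reversed. Its overlaps $\langle i|t_0\rangle$ are $\sigma_i$ for the group $\{bb,br,rr\}$ and $-\sigma_i$ for the group $\{ac,aq\}$. Thus

$$
\mathcal J=\sum_{ij}\frac{w_i\delta_{ij}-h_{ij}w_iw_j}{\sin\eta_i\sin\eta_j}\,I_{ij},\qquad I_{ij}=\int\frac{\chi_i\chi_j}{r^3}dr. \tag{C2}
$$

Here $h_{ij}=4$ within a group and $-2$ between groups. The signs of $\chi_i$ follow the $\eta_i$ of Table I. There are three kinds of integral.

- **Both channels near threshold.** We use the zero-energy value from Eq. (25), $I=\pi/[2\Gamma(\frac34)^2]=1.046$.
- **Deep channels at nearly equal energy.** The classical average is $I=\mathrm B(\frac16,\frac12)\,r_t/12$, with turning point $r_t=\sqrt{2/z_t}$. This gives 0.466, 0.462 and 0.412 for $aq$, $br$ and $rr$, and 0.464 for the $aq$–$br$ pair.
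- **Well-separated energies, $\varepsilon_j>\varepsilon_i$.** The integral is dominated by small $r$, where the phase difference is $\eta_i-\eta_j+(\varepsilon_j-\varepsilon_i)r^4/32$.

In the last case the endpoint contribution is

$$
I_{ij}\simeq\tfrac12\Gamma(\tfrac54)\Big(\frac{32}{\varepsilon_j-\varepsilon_i}\Big)^{1/4}\cos\Big(\eta_i-\eta_j+\frac\pi8\Big). \tag{C3}
$$

The $bb$ diagonal term contributes 0.66 to $\mathcal J$, in agreement with Eq. (32). The cross terms between $bb$ and the closed channels nearly cancel, totaling $-0.02$, and the closed channels contribute 0.37. The splitting is then 0.54 G, with an expected uncertainty of about 10%, compared with the measured 0.503 G.

## References

1. C. A. Regal, C. Ticknor, J. L. Bohn, and D. S. Jin, Phys. Rev. Lett. **90**, 053201 (2003).
2. C. Ticknor, C. A. Regal, D. S. Jin, and J. L. Bohn, Phys. Rev. A **69**, 042712 (2004).
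3. J. P. Gaebler, J. T. Stewart, J. L. Bohn, and D. S. Jin, Phys. Rev. Lett. **98**, 200403 (2007).
4. V. Venu *et al.*, arXiv:2205.13506.
5. D. J. M. Ahmed-Braun, K. G. Jackson, S. Smale, C. J. Dale, B. A. Olsen, S. J. J. M. F. Kokkelmans, P. S. Julienne, and J. H. Thywissen, Phys. Rev. Research **3**, 033269 (2021); arXiv:2101.02700.
6. D. J. M. Ahmed-Braun, P. S. Julienne, and S. J. J. M. F. Kokkelmans, arXiv:2302.05642.
7. J. P. Burke, C. H. Greene, and J. L. Bohn, Phys. Rev. Lett. **81**, 3355 (1998).
8. B. Gao, E. Tiesinga, C. J. Williams, and P. S. Julienne, Phys. Rev. A **72**, 042719 (2005).
9. T. M. Hanna, E. Tiesinga, and P. S. Julienne, Phys. Rev. A **79**, 040701(R) (2009).
10. B. Gao, Phys. Rev. A **58**, 1728 (1998).
11. B. Gao, Phys. Rev. A **80**, 012702 (2009).
12. B. Gao, Phys. Rev. A **84**, 022706 (2011).
13. H.-W. Hammer and D. Lee, Ann. Phys. **325**, 2212 (2010).
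14. E. Braaten, P. Hagen, H.-W. Hammer, and L. Platter, Phys. Rev. A **86**, 012711 (2012).
15. E. Arimondo, M. Inguscio, and P. Violino, Rev. Mod. Phys. **49**, 31 (1977).
16. G. M. Bruun, A. D. Jackson, and E. E. Kolomeitsev, arXiv:cond-mat/0501407.
17. B. Gao, Phys. Rev. A **64**, 010701(R) (2001).
18. M. Jona-Lasinio, L. Pricoupenko, and Y. Castin, Phys. Rev. A **77**, 043611 (2008).
19. Y. Yudkin, P. S. Julienne, and L. Khaykovich, arXiv:2301.08097.
20. A. Crubellier, R. González-Férez, C. P. Koch, and E. Luc-Koenig, arXiv:1807.05783.
21. Y. Cui *et al.*, arXiv:1709.08794.
22. K. Oi and S. Endo, arXiv:2506.07721.
23. S. Falke, H. Knöckel, J. Friebe, M. Riedmann, E. Tiemann, and C. Lisdat, Phys. Rev. A **78**, 012503 (2008).
24. S. G. Porsev and A. Derevianko, J. Chem. Phys. **119**, 844 (2003).
25. R. J. LeRoy and R. B. Bernstein, J. Chem. Phys. **52**, 3869 (1970).
26. D. Comparat, J. Chem. Phys. **120**, 1318 (2004).
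27. P. Raab and H. Friedrich, Phys. Rev. A **78**, 022707 (2008).
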